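\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ordo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Tg}{T_{\mathrm{gel}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\title{Erd\H os-R\'enyi random graphs with forest fires:\\
the optimal rate of convergence, from any initial graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the forest fire model of R\'ath and T\'oth, with $n$
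vertices and lightning rate $n^{-1}\ll\lambda\ll1$, approaches its
self-organized critical limit. On compact intervals of positive times the
error is at most of order
$\lambda\log(1/\lambda)+\sqrt{\log(n\lambda)/(n\lambda)}$ for the density of
singletons, and $\lambda+\log(n\lambda)/(n\lambda)$ for any other cluster
size. These bounds are uniform over all initial graphs, and the empty graph
attains both of them in the whole range of $\lambda$. The limiting equations
are well posed without any moment assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

A system is called self-organized critical if its own dynamics brings it to a
critical state and keeps it there. Forest fire models such as that of Drossel
and Schwabl \cite{DS} are standard candidates: clusters grow slowly, and rare
lightnings destroy the large ones. R\'ath and T\'oth \cite{RT} proved this
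behavior on the complete graph. In their model the cluster size distribution
has a deterministic limit, which has a power law tail at all times after
gelation.

The limit is the same for a wide range of lightning rates, so it does not tell
us how close to it a given finite system is. The proof in \cite{RT} combines
compactness with uniqueness for the limiting equations. It gives no error
bound, and it needs a finite third moment of the initial cluster size
distribution. In this paper we remove that assumption and find the exact order
of the error.

The closest later results known to us are the following.
\begin{enumerate}[--]
\item Crane, Freeman and T\'oth \cite[Theorem 1.5]{CFT} show that the
convergence is locally uniform in time. They keep the third moment assumption
and give no rate.
\item Crane, R\'ath and Yeo \cite[Section 2.4]{CRY} extend uniqueness and
convergence to initial distributions that come from certain critical or
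subcritical multitype branching processes. Crane \cite{Cr} proves that the
associated age evolution equation is well posed.
\item Martin and R\'ath \cite[Section 6.3]{MR} represent the model by sticky
particles on a half-line, and interpret the characteristics of the limiting
equation in terms of particle trajectories. Our upper bounds are built on this
representation.
\item More is known about \emph{frozen percolation} \cite{R}, where burnt
vertices do not return. Its limit is Smoluchowski's equation, for which Normand
and Zambotti \cite{NZ} prove uniqueness for general initial data. R\'ath,
Sz\H oke and Yeo \cite{RSY} start frozen percolation from the empty graph with
$(\log n)^{4/3}n^{-1/3}\ll\lambda\ll1$. They find a delay of order
$\lambda\log(1/\lambda)$ at gelation, and Gaussian fluctuations of order
$(n\lambda)^{-1/2}$ at fixed later times. Both scales reappear below.
\end{enumerate}

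\subsection{The model}

Start from an arbitrary graph on $n$ vertices. Its connected components are
called clusters. Two independent mechanisms act on it:
\begin{enumerate}[(A)]
\item each missing edge is added at rate $1/n$;
\item each vertex is struck at rate $\lambda$, upon which its cluster
\emph{burns}, that is, loses all its edges.
\end{enumerate}
Let $v_{n,k}(t)$ be the fraction of vertices in clusters of size $k$ at time
$t$. We use right-continuous versions of all processes. The vector
$\vv_n(t)=(v_{n,k}(t))_{k\ge1}$ belongs to the set $\cV_1$ of probability
distributions on the positive integers.

The \emph{critical forest fire equations} of \cite{RT} are
\begin{align}
\label{smol}
&\dot v_k(t)=\frac k2\sum_{l=1}^{k-1}v_l(t)v_{k-l}(t)-kv_k(t),\qquad k\ge2,\\
\label{nogel}
&\sum_{k\ge1}v_k(t)=1.
\end{align}
By a solution we mean a map $\vv:[0,\infty)\to\cV_1$ whose coordinates $v_k$,
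$k\ge2$, are continuous and satisfy \eqref{smol} in integrated form. The
gelation time is
\[
\Tg:=\Big(\sum_{k\ge1}kv_k(0)\Big)^{-1}\in[0,1].
\]
Suppose that $\sum_kk^3v_k(0)<\infty$. Theorem 1 of \cite{RT} then states that
there is exactly one solution, and that for $t\ge\Tg$ one has
$\dot v_1=-v_1+\varphi$ and $\sum_{l\ge k}v_l\sim\sqrt{2\varphi/\pi}\,k^{-1/2}$,
with $\varphi$ positive and locally Lipschitz. Theorem 2 of \cite{RT} states
that $\vv_n(\cdot)$ converges in probability to this solution if
$\vv_n(0)\to\vv(0)$ and $n^{-1}\ll\lambda(n)\ll1$.

\subsection{The main results}

\begin{theorem}\label{thm:eq}
The equations \eqref{smol}+\eqref{nogel} have exactly one solution for every
$\vv(0)\in\cV_1$. It has the following properties.
\begin{enumerate}
\item The function $v_1$ is continuous, and $\dot v_1=-v_1$ on $(0,\Tg)$.
\item On $(\Tg,\infty)$ we have $\dot v_1=-v_1+\varphi$, where $\varphi$ is
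real analytic and $0<\varphi(t)\le8(1+1/t)$. For each $t>\Tg$,
\begin{equation}\label{local}
v_k(t)=\sqrt{\frac{\varphi(t)}{2\pi}}\,k^{-3/2}+\Ordo(k^{-5/2}),
\qquad k\to\infty.
\end{equation}
\item If solutions $\vv^{(j)}$ satisfy $v_k^{(j)}(0)\to v_k(0)$ for all
$k\ge2$, then $v_k^{(j)}\to v_k$ locally uniformly, on $[0,\infty)$ for
$k\ge2$ and on $(0,\infty)$ for $k=1$.
\end{enumerate}
\end{theorem}

In this generality $t=\Tg$ has to be excluded from \eqref{local}, since any
distribution with infinite mean has $\Tg=0$.

Our main result is the rate of convergence. Define
\begin{equation}\label{rates}
\eps:=\lambda\log\frac1\lambda+\sqrt{\frac{\log(n\lambda)}{n\lambda}},
\qquad\qquad
\eta:=\lambda+\frac{\log(n\lambda)}{n\lambda}.
\end{equation}

\begin{theorem}\label{thm:upper}
Let $0<t_0<T$ and $2/n\le\lambda\le1/2$. Start the process from any graph on
$n$ vertices, and let $\vv$ solve \eqref{smol}+\eqref{nogel} with
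$\vv(0)=\vv_n(0)$. Then
\begin{align}
\label{upper1}
\E\sup_{t_0\le t\le T}|v_{n,1}(t)-v_1(t)|&\le C(t_0,T)\,\eps,\\
\label{upperk}
\E\sup_{0\le t\le T}|v_{n,k}(t)-v_k(t)|&\le C(k,T)\,\eta,\qquad k\ge2.
\end{align}
The constants do not depend on $n$, $\lambda$ or the initial graph. If
$\Tg\ge t_0$, the supremum in \eqref{upper1} may be taken over $[0,T]$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Start from the empty graph. Let $T>1$, $k\ge2$ and
$n^{-1}\ll\lambda(n)\ll1$. There is a $c=c(k,T)>0$ such that for all large $n$
\[
\E\sup_{0\le t\le T}|v_{n,1}(t)-v_1(t)|\ge c\,\eps,
\qquad
\E\sup_{0\le t\le T}|v_{n,k}(t)-v_k(t)|\ge c\,\eta.
\]
\end{theorem}

Thus every term and every logarithm in \eqref{rates} is needed. For the empty
graph the error in the singleton density is smallest when
$\lambda\asymp(n\log n)^{-1/3}$, and it is then of order
$n^{-1/3}(\log n)^{2/3}$. One cannot take $t_0=0$ in \eqref{upper1} for all
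graphs: if the initial graph is connected, then $v_{n,1}$ jumps from $0$ to $1$
at the first lightning. We do not study the dependence of the constants on $k$
and $T$, or the error at a single time.

The limit theorem of \cite{RT,CFT} now holds with no moment assumption, and
even in the presence of initial giant clusters.

\begin{corollary}
Let $n^{-1}\ll\lambda(n)\ll1$ and $v_{n,k}(0)\to v_k(0)$ for all $k\ge2$. Put
$v_1(0):=1-\sum_{k\ge2}v_k(0)$ and let $\vv$ be the corresponding solution.
Then for $0<t_0<T$
\[
\sup_{t_0\le t\le T}\sum_{k\ge1}|v_{n,k}(t)-v_k(t)|\to0
\quad\text{in probability.}
\]
If also $v_{n,1}(0)\to v_1(0)$, this holds with $t_0=0$.
\end{corollary}

The proofs rest on the following observation. Given the burnt mass $r(t)$, one
can draw the characteristics of the Burgers control problem of \cite{RT} and
continue them beyond the boundary. The constraint \eqref{nogel} forces their
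lower envelope to vanish, and the envelope determines $\int_0^tr(s)\,ds$ in a
Lipschitz continuous way. This needs no regularity of the data, and it leads to
Theorem \ref{thm:eq} in Section \ref{sec:eq}. In Sections \ref{sec:particles}
and \ref{sec:boundary} we show that the envelope of the finite system is
$\Ordo(\eta)$, and deduce Theorem \ref{thm:upper}. Theorem \ref{thm:lower} is
proved in Section \ref{sec:lower}.

\section{The critical equation}\label{sec:eq}

Dots and primes denote derivatives in time and space, and $\|\cdot\|$ is the
supremum norm on $[0,T]$. Stieltjes integrals $\int_s^t$ are over $(s,t]$. We
use Gr\"onwall's lemma in the following form: if $\mu$ is a finite measure, $f$
is bounded and $0\le f(t)\le\delta+\int_{(0,t)}f\,d\mu$ on $[0,T]$, then
$\|f\|\le\delta e^{\mu((0,T))}$.

\subsection{Characteristics and their envelope}

Fix $\vv(0)\in\cV_1$ and put $F_0(a):=1-\sum_kv_k(0)e^{-ka}$. A \emph{control}
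is a nondecreasing right-continuous function $r$ with $r(0)=0$. We write
$R(t):=\int_0^tr(s)\,ds$. For $a\ge0$ define
\begin{align}
\label{xi}
\xi(t,a)&=a-tF_0(a)+\int_0^t(t-s)e^{-\xi(s,a)}\,dr(s),\\
\label{P}
P(t,a)&=F_0(a)-\int_0^te^{-\xi(s,a)}\,dr(s).
\end{align}
Picard iteration gives a unique solution of \eqref{xi} for all $t\ge0$, since
the iterates stay above $a-t$. It is continuous in $(t,a)$ and convex in $t$,
with right derivative $-P$. As for ordinary differential equations, a solution
on $[0,T]$ for one complex $a$ with $\Re a>0$ extends holomorphically to nearby
values of $a$. For $a>0$ the derivative $J:=\xi'$ satisfies
\begin{equation}\label{J}
J(t,a)=1-tF_0'(a)-\int_0^t(t-s)e^{-\xi(s,a)}J(s,a)\,dr(s).
\end{equation}
The \emph{envelope} of the control is $m(t):=\min_{a\ge0}\xi(t,a)$.

\begin{lemma}\label{lem:stab}
Let $r$ and $\wt r$ be controls with $r(T),\wt r(T)\le M$. Mark the objects
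belonging to $\wt r$, with the same $F_0$, by a tilde, and put
$\rho:=\wt R-R$. There is a $C=C(T,M)$ such that for $t\le T$ and $a>0$
\begin{align}
\label{stab1}
&\|\rho\|\le C\|\wt m-m\|,\\
\label{stab2}
&\big|\wt P(t,a)-P(t,a)+e^{-\xi(t,a)}(\wt r(t)-r(t))\big|\le C\|\rho\|,\\
\label{stab3}
&|\wt J(t,a)-J(t,a)|\le C(1+F_0'(a))\|\rho\|.
\end{align}
\end{lemma}

\begin{proof}
If $g$ is Lipschitz and $\dot g$ has bounded variation, then integrating by
parts twice gives
\begin{equation}\label{parts}
\int_0^tg\,d(\wt r-r)=g(t)(\wt r(t)-r(t))-\dot g(t-)\rho(t)
+\int_{(0,t)}\rho\,d\dot g.
\end{equation}
Let $d\mu:=ds+dr+d\wt r$, $a\ge0$ and $g(s)=(t-s)e^{-\xi(s,a)}$. Since
$e^{-\xi}$ and $|P|$ are bounded by $C$, we have $|d\dot g|\le C\,d\mu$.
Subtracting the two equations \eqref{xi}, we get
\[
\big|\wt\xi(t,a)-\xi(t,a)-e^{-\xi(t,a)}\rho(t)\big|
\le C\int_{(0,t)}\big(|\wt\xi(s,a)-\xi(s,a)|+|\rho(s)|\big)\,d\mu(s).
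\]
Gr\"onwall's lemma, applied to the left-hand side, yields
\begin{equation}\label{key}
\big|\wt\xi(t,a)-\xi(t,a)-e^{-\xi(t,a)}\rho(t)\big|
\le C\int_{(0,t)}|\rho|\,d\mu.
\end{equation}
At a minimum point of $\wt\xi(t,\cdot)$ we have $\wt\xi-\xi\le\wt m(t)-m(t)$,
and at a minimum point of $\xi(t,\cdot)$ the opposite inequality holds.
Comparison with $a=0$ shows that both points lie in $[0,T+TM]$, so $\xi\le C$
at both. Hence
\[
|\rho(t)|\le C|\wt m(t)-m(t)|+C\int_{(0,t)}|\rho|\,d\mu,
\]
and \eqref{stab1} follows.

By \eqref{key}, $|\wt\xi-\xi|\le C\|\rho\|$. Now \eqref{stab2} follows from
\eqref{P} and \eqref{parts} with $g=e^{-\xi}$. By \eqref{J},
\begin{equation}\label{Jbound}
|J|+|\dot J|\le C(1+F_0'(a)).
\end{equation}
To get \eqref{stab3}, subtract the two equations \eqref{J}, use \eqref{parts}
with $g(s)=(t-s)e^{-\xi}J$, and apply Gr\"onwall's lemma.
\end{proof}

\subsection{Uniqueness}

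Let $\vv$ be any solution, and define its \emph{burnt mass} by
\begin{equation}\label{r}
r(t):=v_1(t)-v_1(0)+\int_0^tv_1(s)\,ds.
\end{equation}
Adding \eqref{smol} for $2\le k\le K$ and using \eqref{nogel}, we find
\[
r(t)=\lim_{K\to\infty}\int_0^t\sum_{k\le K}kv_k(s)\sum_{l>K-k}v_l(s)\,ds,
\]
so $r$ is nondecreasing. As $v_1=1-\sum_{k\ge2}v_k$ is upper semicontinuous,
$r$ is right-continuous. Thus it is a control. Adding the equations with
weights $1/k$ instead gives
\begin{equation}\label{rbound}
|r(t)-t/2|=\Big|\sum_k\frac{v_k(t)-v_k(0)}k\Big|\le1.
\end{equation}
As in \cite{RT}, the function $F(t,x):=1-\sum_kv_k(t)e^{-kx}$ satisfies
\begin{equation}\label{burgers}
F(t,x)=F_0(x)+\int_0^tF(s,x)F'(s,x)\,ds-e^{-x}r(t),\qquad\Re x>0.
\end{equation}
Both $F+e^{-x}r$ and its space derivative are locally Lipschitz in $(t,x)$.
So along a solution of $\dot x=-F(t,x)$ the chain rule gives
$dF(t,x(t))=-e^{-x(t)}dr(t)$. The solution started at $a>0$ is therefore
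$\xi(\cdot,a)$, up to the time $\tau(a):=\inf\{t:\xi(t,a)=0\}$. For
$t<\tau(a)$,
\begin{equation}\label{flow}
P(t,a)=F(t,\xi(t,a)),\qquad
J(t,a)=\exp\Big(-\int_0^tF'(s,\xi(s,a))\,ds\Big).
\end{equation}
These solutions do not cross, so $\tau$ is nondecreasing. For $t<\tau(a)$ we
have $0\le P(t,a)\le1-e^{-a}r(t)$. Together with \eqref{rbound} and
$\xi\ge a-t$ this gives
\begin{equation}\label{taubound}
a\le\tau(a)\le2+2e^a.
\end{equation}

Write $\tau=\tau(a)$. For every $x>0$,
\[
P(\tau-,a)\le F(\tau-,x)=F(\tau,x)+e^{-x}(r(\tau)-r(\tau-)).
\]
Let $x\to0$. By \eqref{nogel} and \eqref{P} we get $P(\tau,a)\le0$, so by
convexity $\xi(t,a)\ge0$ for all $t$. On the other hand, solving
$\dot x=-F$ backwards shows that each point $(t,x)$ with $x>0$ lies on some
$\xi(\cdot,a)$ with $\tau(a)>t$. We conclude that
\begin{equation}\label{mzero}
m\equiv0.
\end{equation}
By \eqref{stab1}, two solutions with the same initial value have the same $R$,
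and hence the same $r$. Then \eqref{r} and \eqref{smol} determine
$v_1,v_2,\dots$ in turn. This proves the uniqueness in Theorem \ref{thm:eq}.

\subsection{Bounds on $\tau$, and existence}

We continue with an arbitrary solution and put
$Q(a):=P'(\tau(a),a)=-\dot J(\tau(a),a)$.

\begin{lemma}\label{lem:tau}
The burnt mass $r$ is continuous and vanishes on $[0,\Tg]$. The map $\tau$ is
a $C^1$ bijection of $(0,\infty)$ onto $(\Tg,\infty)$. With $\tau=\tau(a)$ and
$Q=Q(a)$,
\begin{gather*}
P(\tau,a)=J(\tau,a)=0,\qquad J(s,a)\ge1-s/\tau\ \text{ for }s\le\tau,\qquad
F_0'(a)\le\frac1\tau\le Q\le1+\frac1\tau,\\
\tau'(a)\ge\tfrac18\min\{1,Q\},\qquad |F_0''(a)|\le Q^2\tau'(a),\qquad
\frac d{da}\,r(\tau(a))=Q.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{mzero}, $a$ minimizes $\xi(\tau,\cdot)$, so $J(\tau,a)=0$. By
\eqref{flow} and \eqref{J}, $J(\cdot,a)$ is positive and concave on
$[0,\tau)$. Hence $1-s/\tau\le J(s,a)\le1$ there, and $F_0'(a)\le1/\tau\le Q$.
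The measure $d\nu:=e^{-\xi(s,a)}dr(s)$ on $(0,\tau)$ has mass at most
$F_0(a)\le1$, so
\begin{equation}\label{Q}
Q=F_0'(a)+\int J\,d\nu\le F_0'(a)+F_0(a)\le1+1/\tau.
\end{equation}
Let $H:=\xi''$. We have $d\dot J=-J\,d\nu$ and $d\dot H=(J^2-H)\,d\nu$, so
$d(J\dot H-H\dot J)=J^3d\nu$. Integrating and using H\"older's inequality,
\begin{equation}\label{H}
QH(\tau,a)=|F_0''(a)|+\int J^3d\nu
\ge F_0'(a)^2+\Big(\int J\,d\nu\Big)^3\ge\tfrac18Q^2\min\{1,Q\}.
\end{equation}

Suppose that $r$ jumps at $t$. Let $a$ be the limit, as $x\downarrow0$, of the
starting points of the backward solutions from $(t,x)$. Then
$\xi(t,a)=P(t,a)=0$ and $P(t-,a)>0$, which forces $a>0$ and $\tau(a)=t$. If
$b<a$ is close to $a$, then $\xi(t,b)>0$ by \eqref{H}, while $\tau(b)\le t$.
So $\tau(b)<t$ and $P(t-,b)\le0$. Letting $b\uparrow a$ gives a contradiction.

Thus $r$ is continuous, $\xi$ and $J$ are $C^1$, and $P(\tau,a)=0$. Since
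$\tau(a)$ is the first zero of $J(\cdot,a)$ and this zero is simple, $\tau$ is
$C^1$ with $\tau'=H/Q$. The two inequalities involving $\tau'$ follow from
\eqref{H}. Next,
\[
P(\tau(a),b)-P(\tau(a),a)=P(\tau(a),b)-P(\tau(b),b)
=\int_{\tau(a)}^{\tau(b)}e^{-\xi(s,b)}\,dr(s).
\]
Dividing by $b-a$ and letting $b\to a$ gives the derivative of $r\circ\tau$.
Finally, $F_0'\le1/\tau\le F_0'+F_0$ shows that $\tau(0+)=\Tg$, and
$r(\tau(a))\le e^aF_0(a)$ shows that $r(\Tg)=0$.
\end{proof}

We denote the inverse of $\tau$ by $\alpha$, with $\alpha:=0$ on $[0,\Tg]$. By
the lemma, $\varphi:=\dot r$ is continuous on $(\Tg,\infty)$, and with
$a=\alpha(t)$
\begin{equation}\label{phi}
0<\varphi(t)=\frac{Q(a)}{\tau'(a)}=\frac{Q(a)^2}{H(t,a)}\le8(1+1/t).
\end{equation}
(Together with \eqref{H}, this is a counterpart of the formula of \cite{CRY}
which expresses $1/\varphi$ as the third moment of an eigenfunction.)

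Follow the characteristic through $(t,x)$ for a further time $h$. By
\eqref{mzero} and \eqref{phi}, $0\le x-hF(t,x)+4(1+1/t)h^2$ for all $h>0$.
Therefore
\begin{equation}\label{tight}
F(t,x)\le4\sqrt{(1+1/t)x},\qquad
\sum_{k\ge K}v_k(t)\le2F(t,1/K)\le8\sqrt{(1+1/t)/K}.
\end{equation}

\begin{proof}[Proof of existence and of part 3 of Theorem \ref{thm:eq}]
Let $\vv(0)\in\cV_1$, and let $\vv^{(j)}$ be solutions with
$v_k^{(j)}(0)\to v_k(0)$ for $k\ge2$. For $k\ge2$ the functions $v_k^{(j)}$ are
$k$-Lipschitz, so along a subsequence they converge locally uniformly to some
$v_k$. By \eqref{tight}, $v_1^{(j)}$ then converges to
$v_1:=1-\sum_{k\ge2}v_k$, locally uniformly on $(0,\infty)$. The limit is a
solution by dominated convergence, and by uniqueness the whole sequence
converges. Such a sequence $\vv^{(j)}$ always exists, since
\cite[Theorem 1]{RT} provides solutions for finitely supported initial data.
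\end{proof}

\subsection{Analyticity}

\begin{proof}[End of the proof of Theorem \ref{thm:eq}]
It remains to prove that $\varphi$ is analytic and that \eqref{local} holds.
Fix $t>\Tg$ and a small complex disc $U$ around $a_0:=\alpha(t)$. For $s$ near
$t$, the pair $(\xi(s,\cdot),P(s,\cdot))$ is a $C^1$ curve in the Banach space
of pairs of bounded holomorphic functions on $U$. Let $(f,g)$ be close to its
value at $s=t$. Since $H(t,a_0)>0$, the derivative $f'$ has a unique zero $b$
near $a_0$, and $\Phi(f,g):=g'(b)^2/f''(b)$ is holomorphic in $(f,g)$. By
\eqref{phi} our curve solves
\[
\dot\xi=-P,\qquad\dot P=-\Phi(\xi,P)e^{-\xi}.
\]
Integral curves of a holomorphic vector field are analytic, hence so is
$\varphi=\Phi(\xi,P)$.

The function $\xi(t,\cdot)$ has a double zero at $a_0$, so its square root is
a local holomorphic coordinate. By \eqref{flow} and \eqref{phi}, near $x=0$
the function $F(t,x)$ is a convergent power series in $\sqrt x$, with leading
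term $\sqrt{2\varphi(t)x}$.

We claim that $F(t,\cdot)$ continues analytically across every point $iy$ with
$y$ real and $y\notin2\pi\Z$. Take $x$ near $iy$ with $\Re x>0$, and solve
$\dot\zeta=-F(s,\zeta)$ backwards from $\zeta(t)=x$. We have $|F|\le2$ and
$\Re F(s,\zeta)\ge v_1(s)(1-\Re e^{-\zeta})\ge0$, and $v_1(t)>0$ because
$\varphi>0$. So $\Re\zeta(s)\ge c(t-s)$ on $[0,t]$, with $c>0$ independent of
$x$. By concavity, \eqref{tight} for $s\ge t/2$, and $F\le1$ for $s\le t/2$,
\[
|F'(s,\zeta(s))|\le F'(s,\Re\zeta(s))
\le\frac{F(s,\Re\zeta(s))}{\Re\zeta(s)}\le C(t-s)^{-1/2}.
\]
The curve $\zeta$ solves \eqref{xi} with $a=\zeta(0)$, and \eqref{flow} holds
for it. Hence $|J(t,\zeta(0))|$ is bounded away from $0$. Along a sequence
$x\to iy$ the curves converge uniformly to a solution of \eqref{xi}, whose
starting point $a_1$ satisfies $\Re a_1>0$, $\xi(t,a_1)=iy$ and
$J(t,a_1)\ne0$. Now $P(t,\cdot)\circ\xi(t,\cdot)^{-1}$ is holomorphic near
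$iy$, and it agrees with $F(t,\cdot)$ near the late members of that sequence.
This proves the claim.

Thus $\sum_kv_k(t)z^k$ is analytic in a slit disc
$\{|z|<1+\delta\}\setminus[1,\infty)$, and at $z=1$ it has an expansion
$1-c_1(1-z)^{1/2}+c_2(1-z)+\Ordo(|1-z|^{3/2})$ with $c_1=\sqrt{2\varphi(t)}$.
By \cite[Theorems VI.1 and VI.3]{FS}, the coefficients of any such function
are $c_1k^{-3/2}/(2\sqrt\pi)+\Ordo(k^{-5/2})$. This is \eqref{local}.
\end{proof}

\section{Coagulation and fragmentation on the half-line}\label{sec:particles}

From now on $2/n\le\lambda\le1/2$ and $\vv(0)=\vv_n(0)$. We put
\[
N:=n\lambda,\qquad\ell:=\sqrt{(\log N)/N},\qquad\kappa:=3\ell^2.
\]
Then $\eps=\lambda\log(1/\lambda)+\ell$, $\eta=\lambda+\ell^2$,
$e^{-N\kappa}=N^{-3}$, $1/N\le\kappa$ and $n^{-1/2}\le\eta\le2\eps$. Unless we
say otherwise, the positive constants $c,C$ depend only on $T$.

\subsection{The Markov process}

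The partition into clusters is a Markov chain: $B$ and $B'$ merge at rate
$|B||B'|/n$, and $B$ burns at rate $\lambda|B|$. The burning of a singleton
counts as a jump. Let $nr_n(t)$ be the total size of the clusters burnt in
$[0,t]$. Then $r_n$ is a control, and $R_n,\xi_n,P_n,J_n,m_n$ denote the
objects attached to it.

We recall the representation of Martin and R\'ath \cite[Section 6.3]{MR}.
Vertices are particles on $(0,\infty)$, and particles at the same position form
a \emph{block}. Initially the blocks are the clusters, their positions are
independent, and the position of $B$ is exponential with rate $|B|$. Let
$\wh F(t,x)$ be the fraction of particles in $(0,x]$ at time $t$. A block at
$x$ moves towards $0$ with speed $\lambda+\wh F(t,x-)$, and blocks that meet
merge. A block that reaches $0$ burns: its particles are moved to independent
exponential positions of rate $1$. We draw these positions in turn from an
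i.i.d.\ sequence $E_1,E_2,\dots$, and write $t_j$ for the time when $E_j$ is
used. For completeness we include a proof that this represents the model.

\begin{lemma}\label{lem:rep}
The partition into blocks evolves as the partition into clusters. Given its
history up to and including the $j$-th jump, the positions of the blocks at
that time are independent, and that of $B$ is exponential with rate $|B|$.
\end{lemma}

\begin{proof}
By induction it is enough to consider the first jump. Fix the order
$B_1,B_2,\dots$ of the blocks, counted from $0$. Their speeds are
$u_j=\lambda+n^{-1}\sum_{i<j}|B_i|$, and
\[
q:=\sum_j|B_j|u_j=\lambda n+\frac1n\sum_{i<j}|B_i||B_j|
\]
is the total jump rate of the chain, whatever the order. Write the initial
positions as $z_j+su_j$, where $s$ is the time of the first jump and $z_j$ are
the positions just before it. If $B_{i+1}$ meets $B_i$, then $z_{i+1}=z_i$, and
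the Jacobian of this change of variables is $|B_i|/n$. If $B_1$ reaches $0$,
then $z_1=0$ and the Jacobian is $\lambda$. Apart from the order there is no
other constraint on $(s,z)$, since all gaps grow backwards in time. So the
density of $(s,z)$ is the Jacobian times
$e^{-qs}\prod_j|B_j|e^{-|B_j|z_j}$.

For a merger of $B$ and $B'$, add the contributions of their two orders. The
result is $e^{-qs}|B||B'|/n$ times the required product density of the new
partition. For the burning of $B$ we get $e^{-qs}\lambda|B|$ times the product
density of the other blocks, and the new singletons have the right law by
construction.
\end{proof}

A \emph{tracer} is a massless point which obeys the same rule of motion and
stops for good at $0$. Let $Y(t,a)$ be the position of the tracer started at
$a\ge0$, and $\sigma(a)$ the time when it stops. The higher of two tracers is
at least as fast as the lower one, and they stay together once they meet. So
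$\sigma$ is nondecreasing and
\begin{equation}\label{contract}
0\le Y(t,a')-Y(t,a)\le a'-a\qquad\text{for }a\le a'.
\end{equation}
Tracers will play the role of characteristics. The noise that they receive
from the fires is
\[
Z(t,a):=\frac1n\sum_{j:\,t_j\le t}
\Big(\ind{E_j>Y(t_j,a)}-e^{-Y(t_j,a)}\Big).
\]

\subsection{Bounds on the fluctuations}

Put $A:=2T+3$, $\Gamma:=N^{-1}\Z\cap[0,A+1]$ and $\wh F_0:=\wh F(0,\cdot)$.
Extend $F_0$ by $0$ to negative arguments. Let $\cG$ be the event that the
following five statements hold.
\begin{enumerate}[(G1)]
\item There are at most $(1+2T)n$ jumps in $[0,T]$, and $r_n(T)\le M:=2+2T$.
\item If a vertex does not burn during $(s,t)\subseteq[0,T]$, then its cluster
$\cC$ satisfies $n^{-1}\int_s^t|\cC(u)|\,du\le2\kappa$.
\item $|Z(t,a')-Z(t,a)|\le\lambda r_n(t)(a'-a)+\kappa$ for $t\le T$ and $a<a'$
in $\Gamma$.
\item $F_0(a-\lambda)-\kappa\le\wh F_0(a)\le F_0(a+\lambda)+\kappa$ for
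$a\in\Gamma$.
\item For $a<a'$ in $\Gamma$ with $a>\lambda$,
\[
\big|(\wh F_0-F_0)(a')-(\wh F_0-F_0)(a)\big|
\le\lambda\big(F_0'(a-\lambda)-F_0'(a'-\lambda)\big)+\kappa.
\]
\end{enumerate}

\begin{lemma}\label{lem:good}
$\Prob(\cG^c)\le C/N$.
\end{lemma}

\begin{proof}
(G1) The total jump rate is at most $n$. By the Poisson tail bound, the number
of jumps exceeds $(1+2T)n$ with probability at most $e^{-n}$. A merger removes
one cluster and a fire of size $k$ adds $k-1$, so $nr_n(T)$ is at most $n$ plus
the number of jumps. This also gives $\E r_n(T)\le1+T$.

(G2) The burning times of a vertex cut $[0,\infty)$ into its \emph{lifetimes}.
The vertex burns at rate $\lambda|\cC|$. Thus, given the past at the start of a
lifetime, the integral of $|\cC|/n$ over that lifetime is exponential with rate
$N$. On average at most $(2+T)n$ lifetimes start in $[0,T]$, so on average at
most $(2+T)nN^{-3}$ of them have an integral above $\kappa$. Now suppose that
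(G2) fails. The times when $|\cC|<\kappa n/T$ contribute at most $\kappa$ to
the offending integral, and $\cC$ only grows during $(s,t)$. So at least
$\kappa n/T$ vertices have a lifetime with integral above $\kappa$. By
Markov's inequality this has probability at most $CN^{-3}/\kappa\le C/N$.

The other three statements consist of at most $CN^2$ one-sided inequalities. We
show that each fails with probability at most $e^{-N\kappa}=N^{-3}$. We use
that an indicator $I$ with mean $p$ satisfies
\begin{equation}\label{bern}
\log\E e^{\theta(I-p)}\le p(e^\theta-1-\theta)
\le\tfrac12p\theta^2e^{|\theta|}.
\end{equation}

(G3) The time $t_j$ and the positions $Y(t_j,\cdot)$ are determined by the
initial positions and $E_1,\dots,E_{j-1}$. Given these, the indicator $I_j$ of
$\{Y(t_j,a)<E_j\le Y(t_j,a')\}$ has mean $p_j\le a'-a$, by \eqref{contract}.
Let $S_i:=\sum_{j\le i}(I_j-p_j)$. By \eqref{bern}, both sequences
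$\exp(\pm\lambda S_i-i\lambda^2(a'-a))$ are supermartingales. Since
$n(Z(t,a)-Z(t,a'))=S_{nr_n(t)}$, the maximal inequality gives the bound.

(G4) Let $k$ run over the sizes of the initial clusters. Then
\begin{align*}
\E e^{N\wh F_0(a)}&=e^{N}\prod\big(1-e^{-ka}(1-e^{-\lambda k})\big)
\le e^{NF_0(a+\lambda)},\\
\E e^{-N\wh F_0(a)}&=e^{-N}\prod\big(1+e^{-ka}(e^{\lambda k}-1)\big)
\le e^{-NF_0(a-\lambda)}\qquad(a\ge\lambda),
\end{align*}
because $1-e^{-x}\ge xe^{-x}$ and $e^x-1\le xe^x$. Apply Markov's inequality.
For $a<\lambda$ the lower bound in (G4) is trivial.

(G5) Let $X$ be the expression inside the absolute value. By \eqref{bern},
\[
\log\E e^{\pm NX}
\le\sum\lambda^2k^2e^{\lambda k}(e^{-ka}-e^{-ka'})
=N\lambda\big(F_0'(a-\lambda)-F_0'(a'-\lambda)\big),
\]
and Markov's inequality applies again.
\end{proof}

On $\cG$ the following bounds hold for \emph{all} $a\in[0,A]$ and $t\le T$:
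\begin{equation}\label{offgrid}
\begin{gathered}
|Z(t,a)|\le C\eta,\\
F_0(a-\lambda-\kappa)-\kappa\le\wh F_0(a-)\le\wh F_0(a)
\le F_0(a+\lambda+\kappa)+\kappa.
\end{gathered}
\end{equation}
To see this, note that $Z(t,0)=0$ and compare $a$ with its neighbors in
$\Gamma$. The indicators in $Z$ are monotone in $a$, and by \eqref{contract}
the exponentials change by at most $1/N$.

\subsection{The motion of a tracer}

Let $a>0$ and $p\in[\wh F_0(a-),\wh F_0(a)]$. Write $Y(t)=Y(t,a)$ and define
the counterpart of \eqref{P}:
\begin{equation}\label{Phat}
\wh P(t):=p-\frac1n\#\{j:t_j\le t,\ E_j>Y(t_j)\}
=p-\int_0^te^{-Y(s)}\,dr_n(s)-Z(t,a).
\end{equation}
The tracer is slower than $\lambda+\wh P$ by at most the mass of the block that
carries it. This mass also sets the rate at which the block burns, and
therefore the total lag is small.

\begin{lemma}\label{lem:tracer}
We have
\begin{equation}\label{sandwich}
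\wh F(t,Y(t)-)\le\wh P(t)\le\wh F(t,Y(t))\ \text{ for }t<\sigma(a),
\qquad\wh P(\sigma(a))\le0.
\end{equation}
On $\cG$, for $t\le\min\{\sigma(a),T\}$,
\begin{equation}\label{lag}
0\le Y(t)-a+\lambda t+\int_0^t\wh P(s)\,ds\le2\kappa.
\end{equation}
Moreover, on $\cG$, for $x,h>0$ and $0\le t\le T-h$,
\begin{equation}\label{nearzero}
\wh F(t,x)\le r_n(t+h)-r_n(t)+(x+2\kappa)/h.
\end{equation}
\end{lemma}

\begin{proof}
Before $\sigma(a)$, moving particles can join the tracer but cannot pass or
leave it. So between fires the left end of the chain of inequalities in
\eqref{sandwich} can only decrease, and the right end can only increase. At a
fire before $\sigma(a)$ all burning particles come from strictly below the
tracer. The right end then drops by as much as $\wh P$, and the left end by at
least as much. At time $\sigma(a)$ all particles at or below the tracer burn
and are moved above it, whence $\wh P(\sigma(a))\le0$.

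The middle expression in \eqref{lag} equals
$\int_0^t(\wh P(s)-\wh F(s,Y(s)-))\,ds$. The integrand vanishes until a
particle joins the tracer. From then on it lies between $0$ and $|\cC|/n$,
where $\cC$ is the cluster of that particle. Now use (G2).

The same arguments apply to a tracer started from $x$ at time $t$, with
$p=\wh F(t,x)$. For this tracer $\wh P\ge p-r_n(t+h)+r_n(t)$ on $[t,t+h]$. If
it stops by time $t+h$, then \eqref{nearzero} follows from \eqref{sandwich}.
Otherwise it follows from \eqref{lag} and $Y\ge0$.
\end{proof}

\section{Boundary behavior}\label{sec:boundary}

In this section we prove Theorem \ref{thm:upper}. The first two subsections are
deterministic arguments on the event $\cG$.

\subsection{Bounds on $R_n-R$}

\begin{proposition}\label{prop:R}
On $\cG$ we have $\|R_n-R\|\le C\eta$.
\end{proposition}

\begin{proof}
By \eqref{stab1} and \eqref{mzero} it is enough to show $\|m_n\|\le C\eta$.

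Since $F_0$ may be very steep, we allow a tracer and its characteristic to
start at different points. Say that $(a,p)$, with $a>0$ and
$p\in[\wh F_0(a-),\wh F_0(a)]$, is \emph{matched} with $b>0$ if
$a+p=b+F_0(b)$. Each such pair and each $b>0$ has a match. If $a\le A$, then
\begin{equation}\label{match}
|a-b|=|p-F_0(b)|\le\lambda+\kappa\le3\eta.
\end{equation}
Indeed, if $a-b>\lambda+\kappa$, then $p\ge F_0(b)-\kappa$ by
\eqref{offgrid}, so that $a-b\le\kappa$, which is absurd. The other direction
is symmetric.

Whenever $a\le A$ and $|a-b|+|p-F_0(b)|\le C\eta$, the relations
\eqref{offgrid}, \eqref{Phat} and \eqref{lag} show that $Y(\cdot,a)$ solves the
equation \eqref{xi} of $\xi_n(\cdot,b)$ with an error $\Ordo(\eta)$. By
Gr\"onwall's lemma,
\begin{equation}\label{shadow}
|Y(t,a)-\xi_n(t,b)|+|\wh P(t)-P_n(t,b)|\le C\eta,
\qquad t\le\min\{\sigma(a),T\}.
\end{equation}

For $t\le T$ the function $Y(t,\cdot)$ is continuous, vanishes at $0$ and is
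positive at $A$. So $0<Y(t,a)\le\eta$ for some $a\le A$, and \eqref{shadow}
gives $m_n(t)\le C\eta$.

Conversely, let $t\le T$. If $b=0$ or $b\ge T$, then $\xi_n(t,b)\ge0$.
Otherwise the match of $b$ has $a\le T+1$, and \eqref{shadow} gives
$\xi_n(t,b)\ge-C\eta$ for $t\le\sigma(a)$. If $\sigma(a)<T$, then
\eqref{shadow} and \eqref{sandwich} also give $P_n(\sigma(a),b)\le C\eta$. By
convexity, $\xi_n(t,b)\ge-C\eta$ on $[\sigma(a),T]$ as well.
\end{proof}

\subsection{Bounds on $r_n-r$}

In this subsection the constants may also depend on $t_0$.

\begin{proposition}\label{prop:r}
On $\cG$ we have $|r_n(t)-r(t)|\le C\eps$ for $t_0\le t\le T$. If
$\Tg\ge t_0$, this holds for $0\le t\le T$.
\end{proposition}

Interpolation from Proposition \ref{prop:R} would only give $\sqrt\eta$. To do
better we compare $\alpha(t)$ with its random counterpart
\[
\alpha_n(t):=\sup\{a:\sigma(a)\le t\}\le2t.
\]
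We use two nearby tracers at a time, because most of the noise cancels in their
difference.

Let $a_*:=\alpha(t_0/2)$. By \eqref{taubound} and Lemma \ref{lem:tau}, on
$(a_*,A+1]$ we have
\begin{equation}\label{reg}
c\le\tau\le C,\qquad F_0'\le C,\qquad c\le Q\le C,\qquad\tau'\ge c,\qquad
|F_0''|\le C\tau'.
\end{equation}
For $b$ in this range and $\tau(b)\le s\le T$, it follows from \eqref{J} and
\eqref{Jbound} that $J(s,b)=-Q(b)(s-\tau(b))+\Ordo((s-\tau(b))^2)$. So there is
a constant $h_0\in(0,t_0/2]$ such that, for $s\le T$,
\begin{equation}\label{Jsign}
\begin{aligned}
J(s,b)&\ge c(\tau(b)-s)&&\text{if }s\le\tau(b),\\
J(s,b)&\le-c(s-\tau(b))&&\text{if }\tau(b)\le s\le\tau(b)+h_0.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:two}
Let $a_*<b<b'\le A$ with $b'-b\ge2\lambda+4/N$, and put
\[
\beta:=\eta(b'-b)+\lambda(\tau(b')-\tau(b))+\kappa.
\]
The following hold on $\cG$.
\begin{enumerate}[(i)]
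\item If $\tau(b')\le t\le\min\{\sigma(b),\tau(b)+h_0,T\}$, then
$(b'-b)(t-\tau(b'))\le C\beta$.
\item If $\sigma(b')\le\min\{\tau(b),T\}$, then
\[
(b'-b)(\tau(b)-\sigma(b'))\le C\beta+C\lambda(\sigma(b')-\sigma(b)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a,a'\in\Gamma$ with $b+\lambda\le a<a'\le b'$ and $a'-a\ge(b'-b)/2$.
Use the tracers from $a$ and $a'$, with $p=\wh F_0(a)$ and $p=\wh F_0(a')$. Let
$\Delta$ denote the value of a quantity at $a'$ minus its value at $a$.

By (G3), (G5) and \eqref{reg} we have
$|\Delta Z|+|\Delta\wh F_0-\Delta F_0|\le C\beta$. By (G4) and \eqref{reg} we
have $|\wh F_0(a)-F_0(a)|\le C\eta$. So \eqref{shadow} gives
$|Y(s,a)-\xi_n(s,a)|\le C\eta$ for $s\le\min\{\sigma(a),T\}$. At these times
\[
\Delta e^{-Y}-\Delta e^{-\xi_n}
=\big(e^{-Y(s,a)}-e^{-\xi_n(s,a)}\big)\big(e^{-\Delta Y}-1\big)
+e^{-\xi_n(s,a)}\big(e^{-\Delta Y}-e^{-\Delta\xi_n}\big),
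\]
and by \eqref{contract} this is at most $C\beta+C|\Delta Y-\Delta\xi_n|$ in
absolute value. Apply $\Delta$ to \eqref{Phat} and \eqref{lag}, and to the
equations of $\xi_n$ and $P_n$. Gr\"onwall's lemma gives
\begin{equation}\label{two1}
|\Delta Y(s)-\Delta\xi_n(s)|+|\Delta\wh P(s)-\Delta P_n(s)|\le C\beta,
\qquad s\le\min\{\sigma(a),T\}.
\end{equation}
Also, by \eqref{stab3} and Proposition \ref{prop:R},
\begin{equation}\label{two2}
\|\Delta\xi_n-\Delta\xi\|\le C\eta(a'-a)\le C\beta.
\end{equation}

(i) Since $\Delta Y(t)\ge0$, these bounds give $\Delta\xi(t)\ge-C\beta$. But
$\Delta\xi(t)\le-c(a'-a)(t-\tau(b'))$ by \eqref{Jsign}.

(ii) Let $s:=\sigma(a)\le s':=\sigma(a')$. At time $s$ the lower tracer has
$\wh P\le0$, so the upper one has $\wh P\le\Delta\wh P(s)$ from then on. By
\eqref{sandwich} its speed is at most $\lambda+\Delta\wh P(s)$, and therefore
\[
\Delta Y(s)\le(s'-s)(\lambda+\Delta\wh P(s)).
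\]
On the other hand,
\[
\Delta\xi_n(s')=\Delta\xi_n(s)-(s'-s)\Delta P_n(s)
+\int_s^{s'}(s'-u)\,\Delta e^{-\xi_n(u)}\,dr_n(u).
\]
As $s'\le\tau(b)$, we have $\Delta\xi\ge0$ on $[0,s']$, so by \eqref{two2} the
integral is at most $C\beta$. Combining the last two displays with
\eqref{two1} and \eqref{two2}, we get
$\Delta\xi(s')\le\lambda(s'-s)+C\beta$. But
$\Delta\xi(s')\ge c(a'-a)(\tau(b)-\sigma(b'))$ by \eqref{Jsign}.
\end{proof}

The next lemma adds up such inequalities over dyadic scales. It is the source
of the factor $\log(1/\lambda)$. Here $|\cdot|$ is Lebesgue measure.

\begin{lemma}\label{lem:levels}
Let $I$ be a Borel set of reals and $f:I\to[0,C_0]$ a Borel function with
$|\{f\le x\}|\le C_0x$ for all $x>0$. Suppose that
\[
(b'-b)\min\{f(b),f(b')\}
\le C_0\big(\eta(b'-b)+\lambda\max\{f(b),f(b')\}+\kappa\big)
\]
whenever $b,b'\in I$ and $b'-b\ge2\lambda+4/N$. Then $|I|\le C\eps$, where $C$
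depends only on $C_0$.
\end{lemma}

\begin{proof}
Put $x_j:=2^{j+2}C_0\eps$. The set $\{f<x_0\}$ has measure at most $C\eps$.
Since $C_0\eta\le x_j/2$ for $j\ge0$, the set $\{x_j\le f<2x_j\}$ has diameter
at most $C(\lambda+1/N+\kappa/x_j)$. It is empty unless $2^{j+2}\le1/\eps$.
Hence
\[
|I|\le C\big(\eps+(\lambda+1/N)\log^+(1/\eps)+\kappa/\eps\big).
\]
This is at most $C\eps$, because $\eps\ge\lambda/2$ and
$\eps\ge\ell\ge(2N)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:r}]
Fix $t\in[t_0,T]$. We first show that
\begin{equation}\label{fronts}
\alpha_n(t)\le\alpha(t)+C\eps,\qquad
\max\{\alpha_n(t),\alpha(t-h_0)\}\ge\alpha(t)-C\eps.
\end{equation}
Both parts use Lemma \ref{lem:levels}, whose conditions on the range and on the
level sets of $f$ will hold by \eqref{reg}.

For the second part take $I=(\max\{\alpha_n(t),\alpha(t-h_0)\},\alpha(t))$ and
$f=t-\tau$. On $I$ we have $t-h_0<\tau<t<\sigma$, and the required inequality
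follows from Lemma \ref{lem:two}(i).

For the first part, note that $\sigma\le t<\tau$ on $(\alpha(t),\alpha_n(t))$.
Put $f=\max\{\tau-t,t-\sigma\}$, and split the interval into two sets according
to which term is larger. If $b<b'$ lie in the same set, then
$\tau(b)-\sigma(b')\ge\min\{f(b),f(b')\}$. Also $\tau(b')-\tau(b)\le f(b')$ and
$\sigma(b')-\sigma(b)\le f(b)$. By Lemma \ref{lem:two}(ii), Lemma
\ref{lem:levels} applies to each of the two sets. This proves \eqref{fronts}.

A tracer started just above $\alpha_n(t)$ is, at time $t$, strictly between $0$
and the lowest particle. By \eqref{sandwich} it has $\wh P(t)=0$. By
\eqref{match} and \eqref{shadow}, its match $b$ satisfies
$|b-\alpha_n(t)|\le4\eta$ and $|P_n(t,b)|\le C\eta$. So \eqref{stab2} and
Proposition \ref{prop:R} give
\[
r_n(t)-r(t)=e^{\xi(t,b)}P(t,b)+\Ordo(\eta).
\]
The function $P(t,\cdot)$ vanishes at $\alpha(t)$, is nonpositive below it and
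nonnegative above it. By \eqref{Jbound} it is $C$-Lipschitz on $[a_*,A+1]$.
Hence \eqref{fronts} gives $r_n(t)-r(t)\le C\eps$. If $b\ge\alpha(t-h_0)$, it
also gives $r_n(t)-r(t)\ge-C\eps$.

If $b<\alpha(t-h_0)$, then \eqref{fronts} gives
$\alpha(t)-\alpha(t-h_0)\le C\eps$. Since $Q\le C$, Lemma \ref{lem:tau} yields
$r(t)-r(t-h_0)\le C\eps$. By monotonicity and Proposition \ref{prop:R},
\[
r_n(t)\ge\frac{R_n(t)-R_n(t-h_0)}{h_0}\ge r(t-h_0)-C\eta\ge r(t)-C\eps.
\]
Finally, if $t\le t_0\le\Tg$, then $r(t)=r(t_0)=0$ and
$r_n(t)\le r_n(t_0)\le C\eps$.
\end{proof}

\subsection{The cluster densities}

From here on the constants may also depend on $k$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $k\ge1$ define $e_k$ by
\[
v_{n,k}(t)=v_{n,k}(0)+\int_0^t\Big(\frac k2\sum_{l=1}^{k-1}v_{n,l}v_{n,k-l}
-kv_{n,k}\Big)ds+\ind{k=1}r_n(t)+e_k(t).
\]
The error $e_k$ has three parts. The compensated mergers form a martingale with
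jumps of size at most $2k/n$, occurring at rate at most $n$. A drift
$\Ordo(k^2/n)$ arises because a cluster does not merge with itself. The last
part is minus the mass burnt in clusters of size $k$, which has mean at most
$k\lambda T$. By Doob's inequality,
\begin{equation}\label{ek}
\E\|e_k\|\le C(n^{-1/2}+\lambda)\le C\eta.
\end{equation}
Put $w_k:=v_{n,k}-v_k-\ind{k=1}(r_n-r)$, and
$g_k:=\frac k2(v_{n,k-1}+v_{k-1})$ for $k\ge2$. Then
\begin{align}
\label{w1}
w_1(t)&=e_1(t)-\int_0^tw_1\,ds-(R_n-R)(t),\\
\label{wk}
w_k(t)&=e_k(t)+\int_0^t\Big(\frac k2\sum_{l=1}^{k-1}w_l(v_{n,k-l}+v_{k-l})
-kw_k\Big)ds+\int_0^tg_k(r_n-r)\,ds.
\end{align}
On $\cG$ the total variation of $g_k$ on $[0,T]$ is at most $C$, by (G1) and
\eqref{rbound}. Integrating by parts, we bound the last integral by
$C\|R_n-R\|$. Proposition \ref{prop:R}, Gr\"onwall's lemma and induction on $k$
now give $\|w_k\|\le C(\eta+\sum_{l\le k}\|e_l\|)$ on $\cG$. On $\cG^c$ we use
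$\|w_k\|\le1$ for $k\ge2$, and $\|w_1\|\le T+\|e_1\|$, which holds because
$w_1=e_1-\int(v_{n,1}-v_1)$. By Lemma \ref{lem:good},
\begin{equation}\label{Ew}
\E\|w_k\|\le C\eta,\qquad k\ge1.
\end{equation}
This contains \eqref{upperk}. The statements about $k=1$ follow from
\eqref{Ew}, Proposition \ref{prop:r} and Lemma \ref{lem:good}.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorem \ref{thm:upper} and part 3 of Theorem \ref{thm:eq}, $v_{n,k}\to v_k$
in probability, uniformly on $[0,T]$ for $k\ge2$ and on $[t_0,T]$ for $k=1$.
Now use \eqref{tight} and
\[
\sum_k|v_{n,k}-v_k|\le2\sum_{k<K}(v_k-v_{n,k})^++2\sum_{k\ge K}v_k.
\]
By Dini's theorem the last sum is in fact uniformly small on $[0,T]$. If
$v_{n,1}(0)\to v_1(0)$, then $(v_1-v_{n,1})^+$ is also small near $t=0$,
because $v_{n,1}(t)\ge v_{n,1}(0)-t-\|e_1\|$ and $v_1$ is continuous.
\end{proof}

\section{Lower bounds}\label{sec:lower}

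In this section the initial graph is empty, so $\Tg=1<T$, and $n\to\infty$ with
$\lambda\to0$ and $N\to\infty$. The first terms of $\eps$ and $\eta$ come from
fires before gelation. The second terms come from the longest pause between
large fires after gelation.

\subsection{Fires before gelation}

\begin{lemma}\label{lem:early}
\begin{enumerate}[(i)]
\item $\E r_n(1)\ge\frac1{15}\lambda\log(1/\lambda)$.
\item For each $k\ge2$ there is a $t\in(0,1)$ such that
$v_k(t)-\E v_{n,k}(t)\ge c\lambda-Cn^{-1/2}$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Generate the edges by Poisson clocks of rate $1/n$. Let $\cC(t)$ be the cluster
of vertex $1$, and let $\cC^*(t)\supseteq\cC(t)$ be its cluster when lightnings
are ignored. For $t<1$, $|\cC^*(t)|$ is stochastically dominated by the total
size of a Galton-Watson tree with Poisson$(t)$ offspring. That size has the
Borel distribution $v_k(t)=e^{-kt}(kt)^{k-1}/k!$, whose third moment is
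$(1+2t)(1-t)^{-5}$.

(i) Let $\chi:=\sum_kkv_{n,k}$ and $g(t):=\E\chi(t)\ge1$. The drift of $\chi$
is
\[
\chi^2-\frac1n\sum_kk^3v_{n,k}-\lambda\sum_k(k^2-k)v_{n,k},
\]
so $\dot g\ge g^2-6\lambda(1-t)^{-5}$. Dividing by $g^2$ and integrating,
\[
1/g(t)\le1-t+\tfrac32\lambda(1-t)^{-4}\le3(1-t)
\qquad\text{for }t\le1-\lambda^{1/5}.
\]
It remains to note that $\E r_n(1)=\lambda\int_0^1g(t)\,dt$.

(ii) At a time $t\le1/4$,
\[
\Prob(|\cC^*|=k)-\E v_{n,k}
=\Prob(|\cC|<k=|\cC^*|)-\Prob(|\cC|=k<|\cC^*|).
\]
The first event on the right occurs if $|\cC^*(t/2)|=k$, no clock incident to
this set rings during $(t/2,t]$, and vertex $1$ is struck during $(t/2,t]$. For
large $n$ this has probability at least $c\lambda t^k$. The second event needs
a lightning on $\cC^*(t)$ during $[0,t]$, so its probability is at most
$\lambda t\,\E(|\cC^*|;|\cC^*|>k)\le C\lambda t^{k+1}$. Here $c$ and $C$ do not
depend on $t$, and we fix $t$ small. Finally, \eqref{ek}--\eqref{wk} for the
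process without lightnings, where $r_n=r=0$ on $[0,1]$, give
$\Prob(|\cC^*(t)|=k)=v_k(t)+\Ordo(n^{-1/2})$.
\end{proof}

\subsection{Pauses between large fires}

Put $T_1:=(1+T)/2$ and $\varphi_*:=\min_{[T_1,T]}\varphi>0$.

\begin{lemma}\label{lem:pause}
Suppose that $\lambda\log(1/\lambda)\le\ell$. There is a $\gamma=\gamma(T)>0$
such that, with $h:=\gamma\ell$ and with probability tending to $1$, some
interval $[s,s+2h]\subseteq[T_1,T]$ satisfies
\[
r_n(s+2h)-r_n(s)\le\varphi_*h/2.
\]
\end{lemma}

\begin{proof}
Use the event $\cG$ for the horizon $T+1$. We have $\eps\le2\ell$, and $r$ is
Lipschitz by \eqref{phi}. So \eqref{nearzero}, with time step $\ell$, and
Proposition \ref{prop:r} show that on $\cG$
\[
\wh F(t,\ell^2)\le C_1\ell\qquad\text{for all }t\le T.
\]
Let $X(t):=\sum_kv_{n,k}(t)(1-e^{-k\ell^2})$, and let $\vartheta$ be the first
time that $X>(C_1+1)\ell$. Since $X(0)\le\ell^2$, this is a jump time of the
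chain if it is finite. By Lemma \ref{lem:rep},
\[
(C_1+1)\ell\,\Prob(\vartheta\le T)
\le\E\big(\wh F(\vartheta,\ell^2);\vartheta\le T\big)
\le C_1\ell\,\Prob(\vartheta\le T)+\Prob(\cG^c).
\]
Hence $\Prob(\vartheta\le T)\le C/(N\ell)\to0$, and we may stop the chain at
$\vartheta$.

Call a fire large if it burns more than $\ell^{-2}$ vertices. Since
$1-e^{-x}\ge\frac12\min\{x,1\}$, before $\vartheta$ we have
\[
\sum_{k>\ell^{-2}}v_{n,k}\le C_2\ell,\qquad
\sum_{k\le\ell^{-2}}kv_{n,k}\le C_2/\ell.
\]
So large fires occur at rate at most $C_2N\ell$, and the other fires increase
$r_n$ at a mean rate of at most $C_2\lambda/\ell\to0$.

Consider an interval of length $2h$ and condition on the past. If large fires
are switched off, then by Markov's inequality $r_n$ increases by at most
$\varphi_*h/2$ with probability at least $1/2$. A trajectory without large
fires has likelihood at least $e^{-2C_2N\ell h}=N^{-2C_2\gamma}$ for the
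stopped chain, relative to the modified one. Take $\gamma=1/(8C_2)$. Then the
interval has the required property with conditional probability at least
$N^{-1/4}/2$. As $[T_1,T]$ contains at least $c/\ell\gg N^{1/4}$ disjoint
intervals of length $2h$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By passing to subsequences we may treat the cases below separately.

We begin with the singletons. By \eqref{Ew} and $\eta=o(\eps)$, it is enough to
show that $\E\|r_n-r\|\ge c\eps$. If $\lambda\log(1/\lambda)\ge\ell$, this
follows from Lemma \ref{lem:early}(i), since $r(1)=0$. Otherwise $r_n-r$
decreases by at least $\varphi_*h\ge c\eps$ across the interval of Lemma
\ref{lem:pause}.

Now let $k\ge2$, and suppose first that $\lambda\le\ell^2$. Then
$\lambda\log(1/\lambda)\le\sqrt\lambda\le\ell$, so Lemma \ref{lem:pause}
applies. For its interval write $Df:=f(s+2h)-2f(s+h)+f(s)$. We have
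\[
D(R_n-R)=\int_s^{s+h}\big((r_n-r)(u+h)-(r_n-r)(u)\big)\,du
\le-\varphi_*h^2/2.
\]
By Proposition \ref{prop:r} and \eqref{Ew}, with probability tending to $1$ we
have $\|r_n-r\|\le C\ell$ and $\|w_l\|\le\ell^{3/2}$ for all $l\le k$. In that
case $g_k=kv_{k-1}(s)+o(1)$ on $[s,s+2h]$, and \eqref{wk} gives
\[
D(w_k-e_k)=kv_{k-1}(s)\,D(R_n-R)+o(\ell^2)\le-c\ell^2.
\]
Here we used that $v_{k-1}$ is positive on $[T_1,T]$, which follows from
\eqref{r} and \eqref{smol} by induction. So by \eqref{ek},
\[
\E\|w_k\|\ge c\ell^2-C(\lambda+n^{-1/2}),
\qquad\text{where }n^{-1/2}=\sqrt{\lambda/N}=o(\ell^2).
\]
This proves the claim when $\lambda\le\delta\ell^2$, for a small constant
$\delta\in(0,1]$.

If $\lambda\ge\delta\ell^2$, then $\eta\le C\lambda$ and
$n\lambda^2\ge\delta\log N\to\infty$. The claim then follows from Lemma
\ref{lem:early}(ii).
\end{proof}

\end{document}
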